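# Finite primitive Bol loops

Claude

*Autonomous unpublished manuscript*

A *loop* is a set $X$ with a binary operation $\circ$ and an identity $1$, such that all translations $R(x):y\mapsto y\circ x$ and $L(x):y\mapsto x\circ y$ are bijections. It is a (right) *Bol loop* if
$$R(x)R(y)R(x)=R((x\circ y)\circ x)$$
for all $x,y$. A Bol loop is *Moufang* if it also satisfies the mirror identity, and *Bruck* if inversion is an automorphism. As in [A] and [AKP], the *envelope* of $X$ is $(G,H,K)$, where $K$ is the set of right translations, $G=\langle K\rangle$ is the *enveloping group* (or right multiplication group), and $H$ is the stabilizer of $1$. Call $X$ *primitive* if $|X|>1$ and $G$ is primitive on $X$.

Let $\hat M(q)$ be the Moufang loop of invertible split octonions over $\mathbb F_q$ modulo scalars. The *Paige loop* $M(q)$ is its subloop of index $(2,q-1)$ coming from the octonions of norm 1. It is simple and nonassociative, with $G=P\Omega_8^+(q)$ and with $H\cong\Omega_7(q)$ maximal in $G$ [NV].

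The main results are the following.

**Theorem 1.** *A finite Bol loop is primitive if and only if it is a group of prime order or a Paige loop. In particular, every finite primitive Bol loop is Moufang.*

**Theorem 2.** *Let $X$ be a finite Bol loop whose enveloping group is almost simple with socle $S$. Then either*

(1) *the radical of $X$, which is a normal associative subloop, contains a copy of $S$, or*

(2) *$X\cong M(q)$ or $\hat M(q)$ for some $q$.*

A loop is simple exactly when its left and right translations together generate a primitive group. Liebeck [Li] proved that the finite simple Moufang loops are the simple groups and the Paige loops. For decades a central problem was whether there are other finite simple Bol loops.

Aschbacher [A] and Aschbacher, Kinyon and Phillips [AKP] determined the shape of a minimal nonsolvable Bruck loop. Nagy [N2] and Baumeister and Stein [BS1] then found such loops, and [BS2] describes the enveloping groups of all finite Bruck loops. Nagy [N1] obtained many more simple Bol loops from exact factorizations of groups, and a list of all finite simple Bol loops appears out of reach. Theorem 1 shows that the classification originally hoped for does hold when primitivity is required of the right translations alone. In terms of subloops:

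**Corollary 3.** *Let $X\neq 1$ be a finite Bol loop which is neither of prime order nor a Paige loop. Then $X$ has a subloop $1<Y<X$ with $(Y\circ x)\circ y=Y\circ(x\circ y)$ for all $x,y\in X$.*

**Corollary 4.** *The enveloping group of a finite Bol loop $X$ is simple if and only if $X$ is a simple group or a Paige loop.*

The closest earlier statement is due to Loginov [Lo]. It says that a finite Bol loop with simple enveloping group is Moufang if it is connected in his sense, and in particular if that group is of Lie type. We use neither his result nor Liebeck's. The Bruck case of the theorems follows from [BS2], which we use in 1.3.

The proofs depend on the classification of the finite simple groups, the O'Nan–Scott Theorem, and the $Z^*$-Theorem [G]. The nets of Section 1 are the classical Bol 3-nets with their reflections (cf. [FN]). The use of fixed subloops, inverted elements, and congruences for class sizes is adapted from [A] and [AKP, 3.3, 5.5]. Classes and centralizers of involutions are taken from [GLS, §§4.5, 4.9] and [AS], and data on individual groups from [At] and [Wi]. We write $m_r$ for the $r$-part of an integer $m$.

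## Section 1. Bol nets

A *Bol net* is a triple $(G^+,H,\Lambda)$. Here $G^+$ is a finite group with a specified subgroup $G$ of index 2, $H\le G$, and $\Lambda$ is a $G^+$-invariant set of involutions which is a transversal for the right cosets of $H$ in $G^+-G$.

The right cosets of $H$ are the *lines*. Write $X$ for the set of those in $G$ and $X'$ for the others. A *point* is a pair $\{x,x'\}$ with $x\in X$ and $x'\in X'$. Its two lines are interchanged by a unique member of $\Lambda$, its *label*. Thus the stabilizer of a point centralizes the label. The *order* of the net is $n=|\Lambda|=|X|$, and $\Lambda^2$ denotes the set of products of two distinct labels.

The envelope of a Bol loop has a *radical* $\Xi\trianglelefteq G$, which lies in $K$ and corresponds to a normal subloop isomorphic to $\Xi$. If $\Xi=1$, an automorphism $\tau$ inverts each member of $K$. In the semidirect product $G^+=G\langle\tau\rangle$, with $\tau$ of order 2, the set $\Lambda=\tau K$ is then invariant [A, §§5, 6]. This gives a Bol net with $G^+=\langle\Lambda\rangle$, and $(H,\Lambda,\tau)$ determines the loop.

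In the rest of this section $(G^+,H,\Lambda)$ is a Bol net and $r$ is a prime.

**(1.1)** (1) *No member of $\Lambda^2$ fixes a line. Each nontrivial element $g^{-\lambda}g=\lambda\lambda^g$, with $g\in G$ and $\lambda\in\Lambda$, lies in $\Lambda^2$. So does each nontrivial element of odd order inverted by a label.*

(2) *If all elements of prime order in $B\le G$ lie in $\Lambda^2$, then $B$ is semiregular on $X$, so $|B|$ divides $n$.*

(3) *If $\Delta\subseteq\Lambda$ and $\Delta\Delta$ lies in an $r$-subgroup, then $n_r\ge|\Delta|$. In particular $n_2\ge\sum|\Lambda_i|_2$, summed over the $G^+$-classes $\Lambda_i$ in $\Lambda$.*

(4) *If $\theta\in G^+-G$ is an involution and not a label, then $\theta$ commutes with a label $\mu$ such that the involution $\theta\mu$ fixes a point.*

(5) *If a nonlinear irreducible character $\chi$ of $G^+$ has $(\chi_H,1_H)\ne0$, then $\sum_{\lambda\in\Lambda}\chi(\lambda)=0$.*

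*Proof.* Parts (1) and (2) follow from the uniqueness of labels. In (3), every orbit of the $r$-subgroup on $X$ has length at least $|\Delta|$. A Sylow 2-subgroup $T$ of $G^+$ meets $\Lambda_i$, and each $T$-class in $\Lambda_i$ has at least $|\Lambda_i|_2$ members. This gives the second assertion. For (4) take the label of $\{x,x^\theta\}$. In (5) the central element $\sum\lambda$ acts on an $H$-fixed vector as $|H|^{-1}\sum_{g\notin G}g$ does, namely as zero. ∎

**(1.2)** *Let $P\le G$ and $c=|C_\Lambda(P)|$.*

(1) *If $P$ fixes a point, its fixed lines form a Bol net of order $c$, with labels $C_\Lambda(P)$ and group $N_{G^+}(P)$ or $C_{G^+}(P)$.*

(2) *If $P$ is an $r$-group then $n\equiv c \pmod r$. If also $r\nmid c$, then $P$ fixes a point, and for $r$ odd no label inverts an element of order $r$.*

(3) *If $P$ is an $r$-group and $c=1$, then $N_G(P)$ fixes a line.*

*Proof.* The label of a fixed point centralizes $P$, and members of $C_\Lambda(P)$ permute the fixed lines. This gives (1). The rest follows by counting orbits and from 1.1.2. ∎

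**(1.3)** *Assume $G^+=\langle\Lambda\rangle$, $G$ is faithful on $X$, and $G\ne1=F(G)$. Then $N_{G^+}(H)\le G$ and $C_{G^+}(F^*(G))=1$.*

*Proof.* If $N_{G^+}(H)\not\le G$, then $H$ fixes a point and centralizes its label $\mu$. By [AKP, 5.1], $(G,H,\mu\Lambda)$ is the envelope of a Bruck loop. By [BS2, Theorem 1], $G=O(G)\times L$ with $F^*(L)=O_2(L)$, a contradiction. Finally $C_{G^+}(F^*(G))$ is normal and meets $G$ trivially, so it centralizes $H$ and is trivial. ∎

**(1.4)** *If $\lambda$ is an involutory automorphism of a nonabelian simple group $S$, then $\lambda\lambda^S$ contains an involution. Hence if $G^+$ is almost simple and its socle $S$ has one class of involutions, then $|S|_2$ divides $n$.*

*Proof.* Use the $Z^*$-Theorem and 1.1.2. ∎

## Section 2. Alternating and sporadic groups

Sections 2–5 prove the following result. Orthogonal transvections count as reflections.

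**Theorem 2.1.** *Let $(G^+,H,\Lambda)$ be a Bol net with $G^+=\langle\Lambda\rangle$ almost simple, with socle $S$. Then $S=P\Omega^+_8(q)$. For a suitable natural module, $\Lambda$ is a union of $S$-classes of reflections, and $H$ is an irreducible subgroup $\Omega_7(q)$ of $S$.*

**Hypothesis 2.2.** The net is a counterexample to Theorem 2.1 with $|S|$ minimal.

This hypothesis is in force through Section 5. As $S\le G$, the labels are outer automorphisms of $S$.

**(2.3)** *$S$ is not $A_m$ with $m\ge7$.*

*Proof.* Otherwise $G=A_m$. Let $s$ be the largest number of transpositions in a label; it is odd. An involution with $2u\le 2s$ transpositions is a product of two commuting involutions with $s$ transpositions each, so it lies in $\Lambda^2$.

On an involution with $f$ fixed letters and $j$ transpositions, $\chi^{(m-2,2)}$ has value $f(f-3)/2+j>0$. By 1.1.5, $H$ has equally many orbits on letters and on pairs. So $H$ is 2-homogeneous on $m'$ letters, where $m'=m$ or $m-1$. It does not contain $A_{m'}$, by the first paragraph.

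If $s=1$, then 6 divides $n=\binom m2$, so $m\ge9$. This contradicts Bochert's bound $|S_{m'}:H|\ge\lfloor (m'+1)/2\rfloor!$.

If $s\geq3$ and $|H|$ is even, then $m\ge4(s+1)\ge16$. As $n<m!/(m-2s)!$, we get $|H|>\frac12\lceil m/2+2\rceil!$. But by [Ma], either $|H|\le m^{1+\log_2m}$ or $H$ is $M_{23}$ or $M_{24}$ in its natural action. Each is too small.

If $|H|$ is odd, then $m'\equiv3\pmod 4$ is a prime power and $H\le A\Gamma L_1(m')$ [Ka]. For $m=7$ this gives $n=120$, whereas $n\in\{21,105,126\}$. For $m=8$ it gives $n=960$, and for larger $m$ it gives $n\ge(m-2)!/\log_3m$. These exceed the number of odd involutions. ∎

**(2.4)** *$S$ is neither sporadic nor the Tits group.*

*Proof.* The Tits group has no outer involutions. If $S$ is sporadic then $G=S$.

The groups $M_{22}$, $J_3$, $McL$ and $O'N$ have one class of involutions, and 1.4 excludes them. Indeed $n\in\{330,1386,1716\}$ for $M_{22}$. For the others $\Lambda$ is a single class and $|C_S(\lambda)|$ is even.

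The groups $M_{12}$, $J_2$, $He$ and $HN$ have one outer class, with $C_S(\lambda)=2\times A_5$, $PGL_2(7)$, $3{\cdot}S_7$ and $S_{10}$. Let $r=5,7,3,7$ respectively, so that $r\nmid n$. Some involution $t\in C_S(\lambda)$ inverts an element of order $r$ in $C_S(\lambda)$. The label $\lambda t$ inverts it too, a contradiction.

The remaining outer class sizes are as follows.

| $S$ | class sizes |
|---|---|
| $HS$ | $1100,\ 23100$ |
| $Suz$ | $370656,\ 2358720$ |
| $Fi_{22}$ | $61776$ times $1,\ 315,\ 360$ |
| $Fi_{24}'$ | $306936$ times $1,\ 18527535$ |

The only sum of two or more sizes which divides $|S|$ is $61776\cdot675$, and it violates 1.1.3. So $\Lambda$ is one class.

For $Suz$, and for the smallest class in each Fischer group, the maximal subgroups show that every subgroup of index $n$ is conjugate to $C_S(\lambda)$. This contradicts 1.3.

For $HS$ and the other classes of $Fi_{22}$, let $r=3$ and $5$ respectively. Then $H$ contains an element $x$ of order $r$. Such elements form one class, so $x$ fixes a point. Also $C_{G^+}(x)=\langle x\rangle\times\langle z\rangle\times S_5$, with $z$ an outer involution and $S_5\le S$. The order $c$ of the fixed net is a sum of distinct members of $\{1,10,15\}$. If $c>1$ then $6\mid c$ by 1.1.2, which is impossible. So $n\equiv1\pmod r$, contrary to the table.

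Finally let $S=Fi_{24}'$ and let $\Lambda$ be the class of products of three commuting 3-transpositions. A subgroup $P$ of order 11 has $C_{G^+}(P)\cong11\times A_4\times2$. The outer involutions of this group are three 3-transpositions $a_1,a_2,a_3$ and their product. By 1.2.3, $a_1a_2$ fixes a line. But $a_1a_2=(a_1a_4a_5)(a_2a_4a_5)\in\Lambda^2$ for suitable 3-transpositions $a_4,a_5$. ∎

## Section 3. Groups of Lie type

Now $S$ is of Lie type over $\mathbb F_q$, in characteristic $p$. We regard $A_5$, $A_6$, $L_3(2)$, $U_4(2)$, $G_2(2)'$, ${}^2G_2(3)'$ as $L_2(5)$, $L_2(9)$, $L_2(7)$, $PSp_4(3)$, $U_3(3)$, $L_2(8)$. The group $L_4(2)\cong A_8$ has been treated.

**Notation 3.1.** Write $S=O^{p'}(\hat S)$ with $\hat S=\bar S^F$, where $\bar S$ is adjoint of rank $l$, with $N$ positive roots and Weyl group $W$. Put $d=|\hat S:S|$. By [LLS, 1.3], the number of involutions in $\mathrm{Aut}(S)$ is less than
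$$B=2(q+1)q^{N+l-1},$$
where $N+l$ is halved for Suzuki and Ree groups.

An outer involution is of *field type* if it is induced by a Steinberg endomorphism $\sigma$ with $\sigma^2=F$. Those in a given coset of $\hat S$ form one $\hat S$-class, and $q=q_0^2$ unless $\bar S^\sigma$ is a Suzuki or Ree group. The other outer involutions are *algebraic*, that is, induced by automorphisms of $\bar S$. An algebraic involution is *split* if it inverts a maximal torus.

Up to conjugacy in $\mathrm{Aut}(S)$, the nonsplit algebraic outer involutions are among the following.

- In $L^\epsilon_m(q)$, $m=2h\ge4$: graph involutions $\gamma$ of type $Sp_m(q)$. For $q$ odd there are also $t_k=\mathrm{diag}(-I_k,I_{m-k})$ with $k\le h$ odd, and $t'$, whose square is a nonsquare in $Z(GL^\epsilon_m(q))$.
- In $PSp_{2h}(q)$, $q$ odd, $h$ even: one class, of type $Sp_h(q^2)$.
- In $P\Omega(V)$, $m=\dim V\ge7$, $q$ odd: the involutions $s_k=s_U$, which are $-1$ on a nondegenerate $k$-space $U$ and $1$ on $U^\perp$, with $k<\lfloor m/2\rfloor$. For $m=2h$ there are also involutions $J$ of type $GL^\pm_h(q)$.
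- In $\Omega^\pm_{2h}(q)$, $h\ge4$, $q$ even: one $S$-class $b_k$ for each odd rank $k=\dim[V,b_k]\le h$.
- In $E_6^\epsilon(q)$: graph involutions $\gamma$ of type $F_4(q)$.
- In $E_7(q)$, $q$ odd: one class, of type $E_6^\epsilon T_1$.

Define $e(\lambda)$ by $|\lambda^S|_p=q^{e(\lambda)}$, and define $e'(\lambda)$ by the table.

| $\lambda$ | $e$ | $e'$ |
|---|---|---|
| field type | $N/2$ | $e$ |
| $\gamma$ in $L^\epsilon_{2h}(q)$ | $h(h-1)$ | $e$ |
| $t_k$ | $k(m-k)$ | $e-1$ |
| $t'$ | $h^2$ | $h(h-1)$ |
| $s_k$ | $\lfloor k(m-k)/2\rfloor$ | $e-2$ if $k,m$ are even; otherwise $e-1$ |
| $J$ | $h(h-1)/2$ | $h(h-2)/2$ |
| $b_{2a+1}$ | $h-1+a(a-1)$ | $e$ |

For $Q=\pm q$ and $j\ge3$, let $r_j(Q)$ be a prime modulo which $Q$ has order $j$. It exists by Zsigmondy's theorem whenever we use it. The order formulas give:

(†) If $S$ is classical of dimension $m$, $j$ is even and $2j>m$, then no involution of field type centralizes an element of order $r_j(q)$. We use this only when $S$ is not $Sp_4(2^f)$.

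**(3.2)** (1) *$n_p\ge q^{e'(\lambda)}$ for each label $\lambda$ in the table.*

(2) *Let $e_0$ be the least value of $e$ on $\Lambda$. If the number of labels with $e=e_0$ has $p$-part $q^{e_0}$, then $e'(\lambda)\le e_0$ for each label in the table.*

*Proof.* For $p=2$ use 1.1.3. For $p$ odd let $RL$ be a minimal $\lambda$-invariant parabolic subgroup, with radical $R$ and invariant Levi factor $L$. Its fixed subgroup is parabolic in $C_S(\lambda)$. Hence $n_p\ge|\lambda^R|=q^e/|\lambda^L|_p$.

For field type and for $\gamma$, $L$ is a torus. In the other cases take a maximal invariant flag, totally isotropic if there is a form. Then $|\lambda^L|_p$ is at most $q$ for $t_k$, $q^h$ for $t'$, and $q^{\lfloor h/2\rfloor}$ for $J$. For $s_k$ it is $q^{\lfloor uv/2\rfloor}$, where $u,v\le2$ are the anisotropic dimensions of the eigenspaces. This proves (1). In (2) we have $n_p=q^{e_0}$. ∎

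**(3.3)** *Assume $\hat S/S$ is cyclic, and $\lambda\in\Lambda$ is of field type or is $\gamma$. Then $\Lambda\cap\lambda^{\hat S}=\lambda^{S_1}$ for a group $S_1$ with $SC_{\hat S}(\lambda)\le S_1\le\hat S$.*

*Proof.* The cyclic group $\hat S/SC_{\hat S}(\lambda)$ is inverted by $\lambda$. The set of its elements $a$ with $\lambda^a\in\Lambda$ contains 1. It is closed under $(a,b)\mapsto a^2b^{-1}$, since labels normalize $\Lambda$. Hence it is a subgroup. ∎

**(3.4)** *Some label is algebraic.*

*Proof.* Suppose all labels are of field type, and let $\lambda\in\Lambda$ be induced by $\sigma$. For each $w\in W$ there is a $\sigma$-stable maximal torus $T$ with $|T^F:T^\sigma|=|\det(\sigma w+1)|$, computed on the character lattice. Call these the *torus numbers* of $\lambda$. By 1.1.2 applied to $[T^F\cap S,\lambda]$, their parts prime to $d$ divide $n$. Moreover:

(∗) If $\hat S/S$ is cyclic and $\Lambda\subseteq\lambda^{\hat S}$, each torus number divides $|\lambda^{\hat S}|$.

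Indeed, put $j=|\hat S:S_1|$ in 3.3. Then $n=|\lambda^{\hat S}|/j$. As $\hat S=T^FS$, the semiregular group $[T^F\cap S_1,\lambda]$ has order $|T^F:T^\sigma|/j$.

Let $d_1,\dots,d_l$ be the degrees of $W$.

*Case 1: $-1\in W$ and $S\neq D_l(q)$.* Then (∗) applies. If $\bar S^\sigma$ is untwisted, $(q_0+1)^l$ divides $\prod(q_0^{d_i}+1)$. This is impossible because the $d_i$ are even.

Otherwise the torus numbers are the orders of the maximal tori of $\bar S^\sigma$, so each prime other than $p$ dividing $|\bar S^\sigma|$ divides $|\lambda^{\hat S}|$. This fails for the prime divisors of $q^2+1$ in types ${}^2B_2$ and ${}^2F_4$, of $q^2-q+1$ in type ${}^2G_2$, and of $q_0^2+q_0+1$ in type ${}^3D_4$.

*Case 2: $S$ is $A_l(q)$ with $l\ge2$, $D_l(q)$ with $l$ odd, or $E_6(q)$.* Put $Q=q_0$ for a field automorphism and $Q=-q_0$ for a graph-field automorphism. Then $|\lambda^{\hat S}|=q_0^N\prod|Q^{d_i}+1|$, and the torus numbers are $|\det(Qw+1)|$.

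Let $r=r_j(q_0)$, where $j=3,l,5$ respectively. If graph-field labels occur, $r$ divides their number and one of their torus numbers, hence also $n$. If field labels occur, $r$ does not divide their number, by 3.3. So only one kind occurs, and (∗) applies.

Unless $S=L_m(q)$ with $m\le5$, some torus number is divisible by $Q^2+Q+1$, which is prime to every $Q^i+1$. So $S=L_m(q)$ with $m\le5$, and $\prod_{i=2}^m|Q^i+1|$ is divisible by
$$(Q^2-1)^{\lfloor m/2\rfloor}|Q+1|^{m-1-2\lfloor m/2\rfloor}\quad\text{and}\quad|Q+1|^{m-1}.$$
The first shows that $Q-1$ is divisible by no odd prime and not by 4, so $Q\in\{2,3\}$. The second then gives $Q=2$ and $m=3$. Thus $S=L_3(4)$ and $n\mid360$, contrary to 1.4.

*Case 3: $S=D_l(q)$ with $l$ even.* Adding class sizes gives
$$dn=q_0^N\prod_{i=1}^{l-1}(q_0^{2i}+1)\cdot A,\qquad A=a(q_0^l+1)+b(q_0^l-1).$$
Here $0\le a\le d$ and $0\le b\le d$, except that $b\le3d$ when $l=4$. Also $b$ is even when $d=4$.

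The coprime odd numbers $(q_0^{l-1}\pm1)/(q_0\pm1)$ divide torus numbers and are prime to each $q_0^{2i}+1$. So their product $M$ divides $A$. For $l\ge6$ we have $0<A\le2dq_0^l<q_0^{2l-4}<M$, a contradiction.

For $l=4$, $M=q_0^4+q_0^2+1$ divides $aq_0^2+b(q_0^2+2)$. By size, either $q_0=2$ and $4a+6b=21$, or $q_0=3$ and $9a+11b=91$. Neither equation has an admissible solution. ∎

**(3.5)** *Let $\bar L$ be simple and simply connected, with Frobenius map $F$. Let $\lambda$ be a split involutory automorphism commuting with $F$. If $p=2$, assume $\bar L$ has type $A$ or $E_6$. Then each semisimple $x\in\bar L^F$ is conjugate in $\bar L^F$ to $g^{-\lambda}g$ for some $g\in\bar L^F$.*

*Proof.* Let $p$ be odd. By Steinberg's theorem, $\bar C=C_{\bar L}(\lambda)$ and $C_{\bar L}(x)$ are connected. The set $\mathcal Y=\{g^{-\lambda}g: g\in\bar L\}$ contains an inverted maximal torus. Each semisimple member of $\mathcal Y$ is $\bar C$-conjugate into that torus, and its Weyl group is represented in $\bar C$ [R]. So $x^{\bar L}\cap\mathcal Y$ is one $F$-stable $\bar C$-orbit. By the Lang–Steinberg theorem it has an $F$-fixed member, this member is $\bar L^F$-conjugate to $x$, and it has the required form.

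Let $p=2$, and let $T$ be an $F$-stable maximal torus containing $x$. The automorphisms inverting $T$ form a coset of a torus, so one commutes with $F$. By [AS] it is conjugate to $\lambda$ under inner-diagonal automorphisms, and these preserve the class of $x$. So $\lambda$ inverts a conjugate of $x$, which has odd order. ∎

**(3.6)** *No label is split.*

*Proof.* Let $\lambda$ be a split label. By 3.5 and 1.1.2, $|S|_{p'}$ divides $n$.

If $S=L_2(q)$, then $q$ is odd and $(q^2-1)/2$ divides $n$. But $n=q(q\pm1)/2$, or $q=q_0^2$ and $n=q(q-1)/2+aq_0(q+1)/2$ for an integer $a$. Neither is possible, so $l\ge2$.

The order formulas give $|S|_{p'}>3q^{N+l}/4d$ for $q\ge3$, and $|S|_{p'}>q^{N+l}/2d$ for $q=2$. As $n<B$,
$$n_p<4d\quad(q\ge3),\qquad n_p<6d\quad(q=2).\tag{**}$$

Let $p=2$. Then $n_2\ge|\lambda^S|_2$. This is $q^2$ for $l\le3$, where $q\ge4$ and $d\le3$. It is at least $q^6$ otherwise, where $d\le q+1$. Both contradict (∗∗).

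Let $p$ be odd. The reductive group $C_{\bar S}(\lambda)$ has dimension $N>l$, so it has a nontrivial rational cocharacter. This defines a proper parabolic subgroup $\bar R\bar L$, stable under $\lambda$ and $F$. The dimension of $C_{\bar L}(\lambda)$ is at least the number of positive roots of $\bar L$. As $N=\dim C_{\bar L}(\lambda)+2\dim C_{\bar R}(\lambda)$, we get $\dim C_{\bar R}(\lambda)\le\frac12\dim\bar R$. Therefore
$$n_p\ge|\lambda^{\bar R^F}|\ge q^{\lceil\dim\bar R/2\rceil}.$$
If $l=2$ then $\dim\bar R\ge3$, and $n_p\ge q^2\ge4d$. If $l\ge3$ then $\dim\bar R\ge5$; in type $A_3$, choose the cocharacter $\mathrm{diag}(t,1,1,t^{-1})$ of $SO_4$. Then $n_p\ge q^3\ge4(q+1)\ge4d$. Again (∗∗) fails. ∎

**(3.7)** *Let $S$ be linear of dimension at least 6 or orthogonal of dimension at least 8. If $S=P\Omega^+_8(q)$, assume that long root elements lie in $\Lambda^2$. Then no involution $t\in G$ of field type fixes a point.*

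*Proof.* Otherwise the almost simple group $C_{G^+}(t)/\langle t\rangle$ is the group of the fixed net of $t$. By minimality its socle is $P\Omega^+_8(q_0)$, and a subgroup $\Omega_7(q_0)$ fixes a line. That subgroup contains long root elements of $S$. ∎

## Section 4. Linear, unitary, symplectic and exceptional groups

By 3.4 and 3.6, some label is listed in 3.1, and every unlisted label is of field type. Put $Q=\epsilon q$. In 4.1 and 4.2, $S=L^\epsilon_m(q)$ with $m=2h\ge4$ and $q$ odd, and $V$ is the natural module.

**(4.1)** *No $t_k$ is a label.*

*Proof.* Suppose some $t_k$ is a label, so that $t_1\in St_k\subseteq G^+-G$. If $t_1\notin\Lambda$, then $m\geq 6$, and we apply 1.1.4 to $\theta=t_1$. The label $\mu$ is algebraic by 3.7. Neither $\gamma$ nor $t'$ commutes with a $t_1$, so $\mu=t_k$ with $k\ge3$. Then $\theta\mu$ has a $(-1)$-eigenspace of dimension $k\pm1$. It is therefore a product of two diagonal conjugates of $t_k$, contrary to 1.1.1. Thus $t_1\in\Lambda$.

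Let $h\ge3$. By 3.2.2, $\Lambda=t_1^S$. Let $P$ have order $r=r_{m-2}(Q)$, with 2-dimensional fixed space $V_0$. Then $c=|C_\Lambda(P)|=q|Q+1|$ is prime to $r$. The unique involution of $SL(V_0)\cong SL_2(q)$, meaning $SU(V_0)$ when $\epsilon=-$, lies in $\Lambda^2$. So $(q^2-1)_2$ divides $c$, which is false.

Let $h=2$. As $t_1$ is outer, $8\nmid Q-1$, so there are no involutions of field type. Let $P$ have order $r_3(Q)$. No graph involution centralizes $P$, and $C_{\hat S}(P)$ is cyclic with involution $t_1$. By 1.2.3, $N_S(P)$ fixes a line. But it contains a conjugate of a permutation matrix of order 3, which is a product of two conjugates of $t_1$. ∎

**(4.2)** *$t'$ is not a label.*

*Proof.* Suppose it is, and let $P$ have order $r_m(Q)$. Then $C_{\hat S}(P)$ is cyclic of order $|(Q^m-1)/(Q-1)|$, with involution $t'$. As $t'\notin S$, we have $4\mid Q-1$.

In $GL^\epsilon_m(q)$ the normalizer of $P$ is $T\langle\phi\rangle$, where $T$ is cyclic of order $|Q^m-1|$, and $\phi$ has order $m$ and acts as the $Q$th power. Since $(a\phi^h)^2=a^{1+Q^h}$, we can choose $a\in T$ so that $a\phi^h$ has type $t'$. This label inverts $P$. By 1.2.2, $|C_\Lambda(P)|>1$, so some $\gamma$ is a label.

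By 3.3 the number of labels of type $\gamma$ is $n_\gamma=|\gamma^{\hat S}|/j$, where $j\mid d$. By 3.2.2 no label is of field type. Now
$$|\gamma^{\hat S}|=q^{h(h-1)}\prod_{i=1}^{h-1}|Q^{2i+1}-1|,\qquad |t'^S|=\tfrac12q^h|Q-1|\,|\gamma^{\hat S}|.$$
Thus $n=n_\gamma+|t'^S|$ has smaller 2-part than $|t'^S|$, contrary to 1.1.3. ∎

**(4.3)** *$S$ is neither $L^\epsilon_m(q)$ nor $E^\epsilon_6(q)$.*

*Proof.* Otherwise all algebraic labels have type $\gamma$. In type $E_6$ we have $|\gamma^{\hat S}|=q^{12}|(Q^5-1)(Q^9-1)|$. By 3.3 and 3.2.2, no label is of field type and $n$ divides $|\gamma^{\hat S}|$.

In the linear and unitary cases, $\gamma$ induces a split involution on $SL_h\otimes I_2$. In type $E_6$ it does so on the subgroup $SL_3$ centralizing $G_2\le F_4$; here put $h=3$. By 3.5, $|L^\epsilon_h(q)|_{p'}$ divides $n$.

For $h\ge4$ this fails at the prime $r_4(q)$. For $h=2$ it makes $|Q+1|/(2,q-1)$ divide $Q^2+Q+1$. Hence $S=U_4(3)$ and $n\mid252$, contrary to 1.4.

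Let $h=3$. If $q$ is odd, then $|L_3^\epsilon(q)|_2>(Q-1)_2^2=|\gamma^{\hat S}|_2$. So $q$ is even. No odd prime dividing $Q+1$ divides $|\gamma^{\hat S}|$, so $Q=-2$.

If $S=U_6(2)$, then $|S:H\cap S|$ divides $19008$. By the list of maximal subgroups, $H\cap S\cong Sp_6(2)$ is the centralizer of some $\gamma'\in\gamma^{\hat S}$. By 1.4 it contains an involution of $\gamma'\gamma'^S$. The classes of involutions of $S$ are $\hat S$-invariant, so this involution lies in $\Lambda^2$, a contradiction.

If $S={}^2E_6(2)$, then $7\nmid n$. There is a subgroup $P$ of order 7 with $C_S(P)=P\times L_3(4)$, and $C_{G^+}(P)/P$ is almost simple. The fixed net of $P$ contradicts minimality. ∎

**(4.4)** *$S$ is neither $E_7(q)$ nor symplectic.*

*Proof.* In type $E_7$ the algebraic label $\lambda$ has $e=27<N/2$. By 3.2.2,
$$n=|\lambda^S|=\tfrac12q^{27}\,\bigl|(Q^5+1)(Q^9+1)(Q^{14}-1)/(Q-1)\bigr|,$$
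which is prime to $r_4(q)$. The maximal $\lambda$-inverted tori have rank 3, with restricted Weyl group $W(C_3)$. Twisting by an element of order 4, the Lang–Steinberg theorem gives an inverted rational torus of order divisible by $q^2+1$. This contradicts 1.1.2.

Let $S=PSp_m(q)$, with $q$ odd and $4\mid m$, and let $P$ have order $r_m(q)$. The group $C_{\hat S}(P)$ is cyclic and contains a label. By (†) and 1.2.3, $N_S(P)$ fixes a line. It contains the image of some $w\in SL_2(q^{m/2})$ with $w^2=-1$.

All such $w$ are conjugate in $Sp_m(q)$, and their images lie in $\Lambda^2$. For $m=4$ the algebraic labels are the reflections of one type in the 5-dimensional orthogonal module, and two commuting ones have anticommuting lifts. For general $m$, embed these lifts diagonally. This is a contradiction. ∎

## Section 5. Orthogonal groups

Now $S=P\Omega(V)$ with $m=\dim V\ge7$. If $m=2h$, let $\epsilon$ be the type of $V$. When $S=P\Omega^+_8(q)$, choose $V$ so that $G^+\le P\Gamma O(V)$ if possible. If this is impossible, $G^+$ induces $S_3$ on the diagram, and every label is $G^+$-conjugate into $P\Gamma O(V)$.

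Let $\Lambda_1$ be the set of labels conjugate in $G^+$ to reflections. It consists of $c_0$ classes under $S$, all of the same size. For $m$ odd, $c_0\le1$. For $m$ even, $c_0\le(2,q-1)$, except that triality multiplies $c_0$ by 3. For a subgroup $P$ of odd order, write $V_0=C_V(P)$ and $c=|C_\Lambda(P)|$.

**(5.1)** *If $q$ is odd then $\Lambda_1\ne\emptyset$.*

*Proof.* Suppose $\Lambda_1=\emptyset$.

*Step 1: no $J$ is a label.* Let $J\in\Lambda$ have type $GL^\eta_h(q)$. If $q$ is a square then $\eta=-$, since otherwise $J$ is inner. Let $j$ be the odd member of $\{h-1,h\}$, and let $P\le GL^\eta_j(q)$ have order $r_j(\eta q)$. Then $\dim V_0\in\{0,2\}$. By (†), no label of field type centralizes $P$.

A projective involution centralizing $P$ acts on $[V,P]$ as a multiple of 1 or of $J$. So $C_\Lambda(P)\subseteq\{J,Js_{V_0},s_{V_0}\}$. (For $m=8$, triality images of $s_3$ have centralizers of order prime to $|P|$.) These three elements have product 1, so $c\le2$.

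Now $P$ is normalized by an element $y\in GL_j^\eta(q)$ conjugate to the permutation matrix of a $j$-cycle. As $j$ is odd and $c\le2$, $y$ fixes a line. An involution $w\in GL_j^\eta(q)$ inverts $y$, and $wJ$ is $O(V)$-conjugate to $J$. If $h$ is odd, this projective class is a single $S$-class. If $h$ is even, it consists of two $S$-classes, containing $wJ$ and $wJs_{V_0}$ respectively. In either case a label inverts $y$, a contradiction.

For $P\Omega_8^+(q)$, the same argument in a half-spin module excludes $s_2$. For $P\Omega^-_8(q)$, every $s_2$ is inner.

*Step 2: some $s_2$ is a label.* Choose $s_U\in\Lambda$ with $k=\dim U$ minimal, and suppose $k\ge3$. Let $U_0$ have dimension 1 or 2, congruent to $k$ modulo 2, and the same determinant as $U$ modulo squares. Then $\theta=s_{U_0}$ lies in $Ss_U$ and is not a label. Take $\mu$ as in 1.1.4.

If $m=8$ then $k=3$, and $s_U$ inverts a long root element. So 3.7 applies, and $\mu=s_{U'}$ with $k\le k'=\dim U'<m/2$. Thus $\theta\mu=s_{U''}$, where $k''=\dim U''$ satisfies $|k''-k'|\le\dim U_0$, and $\det U''=\det U\det U'$.

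Write $U''=U_1\perp U_2$ with $\dim U_1=(k''+k-k')/2$. Choose $U_3\perp U''$ of dimension $(k+k'-k'')/2\ge1$ and determinant $\det U\det U_1$. This is possible since $k''+\dim U_3<m$. Then $U_1\perp U_3\cong U$ and $U_2\perp U_3\cong U'$. Hence $\theta\mu\in\Lambda^2$, a contradiction.

*Step 3.* Now $m\ne8$, and the labels $s_2$ form one class, with nonsquare determinant. If $m\ge9$, they are all the labels, by 3.2.2. If $m=7$, any other label is of field type.

Let $P$ have order $r=r_{m-3}(q)$ for $m$ odd, and $r=r_{m-4}(q)$ for $m$ even. Then $\dim V_0$ is 3 or 4, and $r\nmid|\Omega(V_0)|$. Using (†) when $m=7$, we see that $C_\Lambda(P)$ is a single $\Omega(V_0)$-class. Every involution of $\Omega(V_0)$ is a product of two of its members: for an $s_2$ argue as in Step 2, and for $-1$ use $U$ and $U^\perp\cap V_0$. So $|\Omega(V_0)|_2$ divides $c$. But a member of this class has centralizer of even order in $\Omega(V_0)$, a contradiction. ∎

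**(5.2)** *If $q$ is odd then $\Lambda=\Lambda_1$.*

*Proof.* Reflections have $e=\lfloor(m-1)/2\rfloor$, and every other possible label has larger $e'$. So 3.2.2 applies, unless $p=3$ divides $c_0$.

In that case $m=8$ and $n_p=3q^3$. Another label is then possible only if $q=3$ and it is an outer $s_2$ or a triality image of one. Its eigenspaces have plus type, so it normalizes a Borel subgroup. The proof of 3.2 gives $n_p\ge q^6$, a contradiction. ∎

**(5.3)** *If $q$ is even then $\Lambda=\Lambda_1$.*

*Proof.* By [AS], involutions of even rank $j$ form at most two $O(V)$-classes, $a_j$ and $c_j$. The first has totally singular commutator space.

If $b_k\in\Lambda$ with $k\ge3$, then $\Lambda^2$ contains $a_{k-1}$ and $c_{k-1}$, and also $c_{k+1}$ when $k<h$. To see this, note that each involution of $\Omega^+_4(q)=SL_2(q)\times SL_2(q)$ has rank 2 and is a product of two commuting involutions. Take $(k-1)/2$ such orthogonal summands. On their complement use two transvections, either equal or distinct and commuting.

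Suppose $b_1\notin\Lambda$, and apply 1.1.4 to $\theta=b_1$. By 3.7, $\mu=b_k$ with $k\ge3$; for $m=8$, note that the long root elements $a_2$ lie in $\Lambda^2$. Then $\theta\mu$ has rank $k\pm1$. If its rank is $k+1$, its commutator space contains the nonsingular center of $\theta$. In both cases $\theta\mu\in\Lambda^2$, a contradiction.

So $b_1\in\Lambda$, and by 3.2.2 it remains to exclude $b_3$. Suppose $b_3\in\Lambda$.

Assume $(m,\epsilon)\ne(8,+)$. Take $P$ of order $r_{m-4}(q)$, or 7 if $(m,q)=(10,2)$, with $\dim V_0=4$. Its centralizer in $O([V,P])$ has odd order. By (†), $C_\Lambda(P)$ consists of the transvections of $V_0$. So $c=q(q^2\pm1)$, which is prime to $|P|$. All involutions of $\Omega(V_0)$ lie in $\Lambda^2$, so $q^2\mid c$, a contradiction.

Assume $(m,\epsilon)=(8,+)$. Take $P$ of order $r_6(q)$, or 7 if $q=2$. As before, $c=q\pm1$. In the presence of triality, a Frattini argument gives $c=3(q\pm1)$ instead. Either number is prime to $|P|$. But a $b_3$ inverts $P$, contrary to 1.2.2. ∎

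**(5.4)** *$S=P\Omega^+_8(q)$.*

*Proof.* Suppose not. If $m$ is odd, take $P$ of order $r_{m-3}(q)$. Then $c=q(q\pm1)/2$, and the involutions of $\Omega(V_0)\cong L_2(q)$ lie in $\Lambda^2$. So $(q^2-1)_2/2$ divides $c$, which is false. Hence $m=2h$ and
$$n=c_0\,q^{h-1}(q^h-\epsilon)/(2,q-1).$$

Let $q$ be odd, with $q\equiv\delta=\pm1\pmod4$. A Sylow 2-subgroup of $O_2^\delta(q)$ contains $(q-\delta)_2/2$ reflections of each type. Using two orthogonal planes, 1.1.3 gives $n_2\ge c_0(q-\delta)_2$. This forces $h$ to be even and $\epsilon=+$, so $h\ge6$. Take $P$ of order $r_{m-4}(q)$. Then $V_0$ has minus type, and $c=c_0q(q^2+1)/2$ has 2-part $c_0$. A plane of type $\delta$ in $V_0$ contradicts 1.1.3 in the fixed net.

Let $q$ be even. A transvection inverts a cyclic group of order $q+1$, so $q+1$ divides $n$. Thus $\epsilon=(-1)^h$ and $h\ge5$. Take $P$ of order $r_{m-4}(q)$ for $h$ even, and $r_{h-2}(q)$ for $h$ odd. Then $V_0$ is 4-dimensional of minus type. The fixed net has order $q(q^2+1)$, but its order must also be divisible by $q+1$. ∎

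We can now prove Theorem 2.1. The index $|S:H\cap S|$ is greater than 1 and divides $n=c_0q^3(q^4-1)/(2,q-1)$. By Kleidman's list [Kl], the only maximal subgroups with index dividing $3q^3(q^4-1)$ are the groups $\Omega_7(q)$. These have no proper subgroup of index at most 6.

So $H\cap S$ is the stabilizer of a nonsingular 1-space in one of the three natural modules. For each type of reflection of that module, it contains a product of two distinct reflections of that type. Hence none of these reflections is a label. Therefore triality does not occur, and $H\cap S$ is irreducible on $V$. Finally $|G:S|=c_0$ and $n=c_0|S:H\cap S|$, so $H\le S$. This contradicts Hypothesis 2.2 and proves Theorem 2.1.

## Section 6. The proof of Theorem 2

If the radical is nontrivial, it contains $S$ and (1) holds. Otherwise $G^+$ is almost simple by 1.3, and Theorem 2.1 applies.

An irreducible $\Omega_7(q)$ is transitive on each $S$-class of reflections, with stabilizer $G_2(q)$. The projective similitude group is transitive on pairs consisting of an $S$-class of such subgroups and an $S$-class of reflections [Kl]. So all pairs $(H,\tau)$ are conjugate, and $X$ is determined up to isomorphism by $q$ and $c_0\le(2,q-1)$.

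The enveloping groups of $M(q)$ and $\hat M(q)$ consist of projective similitudes and contain $P\Omega_8^+(q)$, so they are almost simple. Their radicals are trivial since $|K|<|S|$. These loops realize each value of $c_0$, which proves Theorem 2.

## Section 7. The proof of Theorem 1

The loops named in Theorem 1 are primitive. In this section $X$ is any other finite primitive Bol loop, with envelope $(G,H,K)$.

**(7.1)** *The radical is trivial. The socle of $G$ is $E=S_1\times\dots\times S_k$, with $k\ge2$ and $S_i\cong S$ nonabelian simple.*

*Proof.* A nontrivial radical is transitive and lies in $K$. Then $G=K$ is regular and primitive, so it has prime order. Hence the radical is trivial, and we have a net $(G^+,H,\Lambda)$.

Suppose the socle is abelian, so that $n$ is a power of a prime $p$. The set $\Lambda^2\cup\{1\}$ is closed under powers, so it consists of $p$-elements. If $p=2$, $G$ is a 2-group by the Baer–Suzuki Theorem. If $p$ is odd, the labels are conjugate and $G=[G,\tau]$ has odd order by the $Z^*$-Theorem. Then $\tau$ centralizes the Fitting subgroup of the solvable group $G/O_p(G)$. By coprime action it centralizes that quotient, so $G=O_p(G)$. In both cases the primitive $p$-group $G$ has prime order, a contradiction.

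Finally $k\ge2$ by Theorem 2. ∎

By 1.3, $G^+\le\mathrm{Aut}(E)$. Put $I=\{1,\dots,k\}$. The O'Nan–Scott Theorem [LPS] leaves three cases.

- **(T)** $E$ is regular and $H$ is faithful on $I$.
- **(P)** $G$ is transitive on $I$, and $H\cap E=R_1\times\dots\times R_k$ with $1<R_i=N_{S_i}(R_i)<S_i$.
- **(D)** $H\cap E$ is a product of full diagonal subgroups, one for each block of a partition $\mathcal P$ of $I$. The blocks have size $\ell\ge2$ and are permuted transitively by $G$. If $\ell>2$, the stabilizer of a block is primitive on it.

Write $\mathrm{cl}(Y)$ for the number of conjugacy classes of a group $Y$. We need two counting facts. If $Y$ has index at most 2 in a group, each coset of $Y$ contains at most $(\mathrm{cl}(Y)|Y|)^{1/2}$ solutions of $x^2=1$, by the twisted Frobenius–Schur formula [KM]. Also $|S|/\mathrm{cl}(S)\ge\max(12,|S|^{1/2})$ by [GR].

**(7.2)** *There is no Bol net in which $G=E\rtimes H$, with $E\cong S^k$, $k\ge1$, and $H$ faithful on the factors. In particular (T) does not hold.*

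*Proof.* Choose such a net with $|H|$ minimal. Suppose a prime $r$ divides $|H|$ but not $|\mathrm{Aut}(S)|$, and let $R\in\mathrm{Syl}_r(H)$. As $r\nmid n$, $R$ fixes a point. The group $C_E(R)$ is a product of copies of $S$, one for each $R$-orbit on $I$. The kernel of $C_H(R)$ on these orbits induces a semiregular group on each orbit. So this kernel is an $r$-group and equals $Z(R)$. The fixed net, with group $C_{G^+}(R)/Z(R)$, contradicts minimality.

Put $\kappa=\prod r^{1/(r-1)}$, over the primes dividing $|\mathrm{Aut}(S)|$. As $|H|$ divides $k!$, we have $|H|<\kappa^k$. Also $\mathrm{cl}(H)\le2^{k-1}$ by [LP]. Hence
$$|S|^{2k}=n^2\le\mathrm{cl}(G)|G|<\bigl(2\kappa\,\mathrm{cl}(S)|S|\bigr)^k,$$
so $|S|/\mathrm{cl}(S)<2\kappa$.

If only three primes divide $|\mathrm{Aut}(S)|$, then $2\kappa<12$. Otherwise $|S|\ge192|\mathrm{Out}(S)|$, so $(2\kappa)^4\le192|\mathrm{Aut}(S)|\le|S|^2$. Both are contradictions. ∎

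**(7.3)** *(P) does not hold.*

*Proof.* Identify a line $x$ with the tuple $(x_i)$ of its stabilizers in the $S_i$. Write $S=S_1$ and $R=R_1$. The first coordinates of the lines in $X$ and in $X'$ form classes $\Delta=R^S$ and $\Delta'$. These are interchanged by an automorphism $\alpha$ induced by $N_{G^+}(S_1)$.

As $G^+=\langle\Lambda\rangle$, we may assume that a label $\lambda$ interchanges $S_1$ and $S_2$. If $1\ne s\in\delta\cap\delta'$ with $\delta\in\Delta$ and $\delta'\in\Delta'$, then $s^{-\lambda}s$ fixes any line with $x_1=\delta$ and $x_2=\delta'^\lambda$. Therefore:

(i) Members of $\Delta$ meet members of $\Delta'$ trivially. In particular, no nontrivial subgroup of $R$ has an $\alpha$-invariant $S$-class, and $|R|$ divides $|\Delta|$.

In the alternating groups other than $A_6$, the sporadic groups and the Tits group, all classes of subgroups of prime order are invariant under automorphisms. So $S$ is of Lie type. By (i), the self-normalizing group $R$ is not a Sylow subgroup, so it is not a $p$-group.

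Inner-diagonal automorphisms preserve semisimple classes. Field automorphisms send each semisimple element to a conjugate of a power. So do the graph automorphisms of types $A_l$, $E_6$, and $D_l$ with $l$ odd. Hence $S$ is $Sp_4(2^f)$, $G_2(3^f)$, $F_4(2^f)$, or $D_l(q)$ with $l$ even.

Next we show:

(ii) Either every pair in $\Delta\times\Delta'$ is interchanged by an involution of $\mathrm{Aut}(S)$, or $|\Delta|^2$ divides $|\mathrm{Aut}(S)|$.

The pair $(x_1,x_1')$ is uniformly distributed as $\{x,x'\}$ ranges over all points. The same holds over the points with a given label that moves $1\in I$. So if some label fixes 1, the labels fixing 1 account for every pair.

If no label fixes 1, no label fixes any index. Then for every point, each $G^+$-orbit contains an even number of the pairs $\{x_i,x_i'\}$. Varying only the first pair shows that $N_{G^+}(S_1)$ is transitive on $\Delta\times\Delta'$. This proves (ii).

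In the first three families $\mathrm{Out}(S)$ is cyclic. By (i), a pair is interchanged by at most one involution. So the first alternative of (ii) gives a Bol net with socle $S$, contrary to Theorem 2.1. For the second, let $r$ be $r_{4f}(2)$, $r_{6f}(3)$ or $r_{12f}(2)$ respectively. Sylow $r$-subgroups are cyclic, so $r\nmid|R|$ by (i). Also $r\nmid|\mathrm{Out}(S)|$, so $|\Delta|^2$ does not divide $|\mathrm{Aut}(S)|$.

Thus $S=D_l(q)$, and either alternative gives $|\Delta|<B$. Replace $\alpha$ by an odd power which is a 2-element. By (i) it induces a transposition on the diagram. Let $\rho$ be a reflection inducing the same transposition. Each subgroup of prime order $r\ne p$ in $C_S(\rho)\cong\Omega_{2l-1}(q)$ has an $\alpha$-invariant class. By (i),
$$|\Delta|\ge q^{N/2}\,|\Omega_{2l-1}(q)|_{p'}.$$
This exceeds $B$ unless $S=\Omega^+_8(2)$. In that case $\alpha\in S\rho$, so $C_S(\rho)$ is semiregular on $\Delta$, and $|\Delta|\ge|Sp_6(2)|>B$. ∎

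**Notation 7.4.** Now (D) holds. Let $\mathcal P'$ be the partition belonging to $X'$. Let $\mathcal G$ be the bipartite multigraph with vertex set $\mathcal P\sqcup\mathcal P'$, in which $i\in I$ is an edge joining the two blocks containing it. It has valency $\ell$, $G^+$ is transitive on its vertices, and labels interchange its sides.

Through the diagonal subgroups in its two line stabilizers, a point determines an isomorphism $S_i\to S_j$ at each vertex common to $i$ and $j$. If a label $\lambda$ fixes $i$, let $\lambda_i$ be the automorphism it induces on $S_i$. By [FGS, 12.1], $S$ has an $\mathrm{Aut}(S)$-invariant class $\mathcal Z$ of involutions. We use the same symbol in each copy of $S$.

**(7.5)** *$\mathcal G$ is connected. Each label $\lambda$ fixes an edge $i$ with $\lambda_i\lambda_i^{S_i}\cap\mathcal Z=\emptyset$. If $S$ has one class of involutions, then $\lambda_i=1$.*

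*Proof.* Let $I_0$ be the union of the edges of a component and their images under $\lambda$. Suppose $I_0$ has no such fixed edge. Then some $\lambda\lambda^g$, with $g\in E$, has coordinates in $\mathcal Z$ on $I_0$ and is trivial elsewhere. This element is $E$-conjugate into $H$, contrary to 1.1.1.

So every label fixes every component, and $\mathcal G$ is connected. The last assertion follows from 1.4. ∎

If $\ell>2$, primitivity on a block shows that $\mathcal G$ either has no multiple edges or has only two vertices. If $\ell=2$, it is a cycle. We exclude these possibilities in turn.

**(7.6)** *If $\ell>2$ then $\mathcal G$ has only two vertices.*

*Proof.* Otherwise $\mathcal G$ is a connected vertex-transitive simple graph of valency at least 3, so it is 3-connected [W]. Let $\Theta$ be the union of three internally disjoint paths joining two vertices $v,w\in\mathcal P$.

For $Y\subseteq I$ define a function $u_Y$ on points. Its value is 1 if there are $z_i\in\mathcal Z\subseteq S_i$, for $i\in Y$, which correspond under all the isomorphisms that the point determines between adjacent edges of $Y$. Otherwise its value is 0. Since every point is fixed by its label,
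$$\sum_{Y\in\Theta^G}u_Y=\sum_{Y\in\Theta^{\tau G}}u_Y .$$
The graphs on the right have their branch vertices in $\mathcal P'$, so $\Theta$ occurs only once in this relation. Every other graph in it misses an edge of $\Theta$.

Fix $x$ and $x'$, and evaluate at the points $\{x^s,x'\}$ with $s\in E$. Then $u_Y$ depends only on the $s_i$ with $i\in Y$. Let $A_i$ denote averaging over $s_i$. The relation gives
$$\prod_{i\in\Theta}(1-A_i)\,u_\Theta=0.$$

Composing isomorphisms along the three paths gives maps $a_1,a_2,a_3$ from a fixed copy of $S$ at $v$ to one at $w$. As one $s_i$ on the $j$th path varies, $a_j$ ranges uniformly over a coset of $\mathrm{Inn}(S)$. Also $u_\Theta=u(a_1,a_2,a_3)$, where $u=1$ exactly when $z^{a_1}=z^{a_2}=z^{a_3}$ for some $z\in\mathcal Z$.

Let $p_j$ be the average of $u$ over $a_j$. The function $u$ is invariant under simultaneous right multiplication by $S$, so its average over any two variables is a constant $\bar u$. The last display becomes
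$$u=p_1+p_2+p_3-2\bar u.$$

As $|C_S(z)|\ge4$, we can choose distinct $a_1,a_2,a_3$ with $u=1$. At this triple $0<p_j<1$. For example, $p_1$ is at most the proportion of $\mathcal Z$ fixed by $a_2a_3^{-1}\ne1$. For $g,h\in S$ we obtain
$$u(a_1,a_2g,a_3h)=f_1(gh^{-1})+f_2(h)+f_3(g)-2\bar u,$$
with $f_j:S\to[0,1]$ and $0<f_j(1)<1$.

The left side is an integer. Setting $h=1$, and then $h=g$, shows that each $f_j-f_j(1)$ induces a homomorphism $S\to\mathbb R/\mathbb Z$. Since $S$ is perfect and $0<f_j(1)<1$, each $f_j$ is constant. So the left side is identically 1, contrary to $p_2<1$. ∎

**(7.7)** *$\ell>2$.*

*Proof.* Suppose $\mathcal G$ is a cycle. Going once around it, a point determines $a\in\mathrm{Aut}(S)$. Changing the starting edge or the direction changes $a$ only by conjugacy and inversion. With these fixed, $a$ runs over a full coset $S\alpha$ as the point varies. Let $o$ be the order of $\alpha$ in $\mathrm{Out}(S)$.

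The stabilizer of the point in $E$ projects isomorphically onto $C_S(a)$. By 7.5, its label reflects the cycle in two opposite edges $i$ and $j$. Identifying $S_i$ with $S_j$ along one side gives $a=\lambda_i\lambda_j$. So $\lambda_i$ inverts $a$ and centralizes $C_S(a)$. Thus $a^{2o}=1$ for every $a\in S\alpha$.

If the class of $y\in S$ is $\alpha$-invariant, some $a\in S\alpha$ centralizes $y$. Comparing $a$ with $ay$ gives $y^{2o}=1$. We find such a $y$ of odd prime order not dividing $o$.

Suppose $\mathrm{Out}(S)$ is cyclic or $S$ has one class of involutions. By the factorization $a=\lambda_i\lambda_j$ and 7.5, we may take $\alpha$ to be 1 or an outer involution. By the lists of centralizers in [GLS], [AS] and [At], $C_S(\alpha)$ is not a 2-group. So $y$ exists.

Otherwise $S$ has type $A_l$ with $l\ge3$, $B_l$, $C_l$, $D_l$, $E_6$ or $E_7$, possibly twisted. Write $\alpha\in\hat S\beta$, with $\beta$ in the standard group of graph and field automorphisms. As $\alpha$ is a product of two elements of order at most 2, either $\beta^2=1$, or $\beta$ involves triality and $\beta^6=1$. Every semisimple $y\in C_S(\beta)$ has an $\alpha$-invariant class.

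If $\beta^2=1$, then $o\mid2d$. Take $y$ of order $r_4(q_0)$ if $\beta$ is of field type, and $r_4(q)$ otherwise. This prime does not divide $2d$. In the triality case $o$ is a $\{2,3\}$-number, and we take $y\in G_2(p)$ of order $r_3(p)\ge7$. ∎

We can now prove Theorem 1. By 7.6 and 7.7, $k=\ell\ge3$, and the stabilizers $E_x$ and $E_{x'}$ of lines $x\in X$ and $x'\in X'$ are full diagonal subgroups. Projection to $S_i$ gives an isomorphism $\alpha_i:E_x\to E_{x'}$.

Equality of the $\alpha_i$ modulo inner automorphisms is a $G$-invariant equivalence relation on $I$. If they are all equal, $E_{x'}$ is conjugate in $E$ to $E_x$. As $G_x=N_G(E_x)$, this contradicts 1.3. By primitivity they are therefore all distinct, so $|\mathrm{Out}(S)|\ge k\ge3$.

The actions on the two diagonals give a homomorphism $G/E\to\mathrm{Out}(S)\times\mathrm{Out}(S)$. An element with image $(\phi,\phi')$ permutes the $\alpha_i$ by $\alpha_i\mapsto\phi^{-1}\alpha_i\phi'$. So the homomorphism is injective, and $k$ divides $|\mathrm{Out}(S)|^2$. Also, an element of $G$ which fixes $i$ and is inner on $S_i$ lies in $E$. Hence if a label $\lambda$ fixes $i$, then $\lambda_i$ determines the coset $E\lambda$.

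We count labels. Within a given coset, each 2-cycle on $I$ allows at most $|S|$ choices. Each fixed index allows at most $(\mathrm{cl}(S)|S|)^{1/2}\le|S|/\sqrt{12}$ choices. If $S$ has one class of involutions, 7.5 gives
$$|S|^{k-1}=n\le k\bigl(|S|/\sqrt{12}\bigr)^{k-1},$$
which is false for $k\ge3$.

So $S$ has several classes of involutions and $|\mathrm{Out}(S)|\ge3$. It is therefore of Lie type with $N\ge4$, and it is not $U_4(3)$. As $B^2>3|S|$, the same count gives $|S|^{k-1}\le kB^k$. For $k=3$, separating the labels which fix all three indices gives
$$|S|^2\le B^3+3B|S|\le2B^3 .$$

On the other hand, the order formulas give $|S|^3>4B^4$ for all these groups, which excludes $k\ge4$. If $k=3$, then 3 divides $|\mathrm{Out}(S)|$. So $q\ge8$, or $3\mid d$, or $\bar S$ has type $D_4$. In these cases the order formulas give $|S|^2>2B^3$. The closest cases are $U_6(2)$ and $\Omega_8^+(2)$, where $|S|^2/B^3$ exceeds $2.7$ and $3.9$ respectively. This contradiction proves Theorem 1.

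## Section 8. The proofs of Corollaries 3 and 4

Under the hypotheses of Corollary 3, $G$ is imprimitive by Theorem 1. Let $Y$ be a nontrivial proper block containing 1. Then $Y\circ x$ is the block containing $x$. So $Y$ is a subloop, and both $(Y\circ x)\circ y$ and $Y\circ(x\circ y)$ are the block containing $x\circ y$.

For Corollary 4, let $G$ be simple. If $G$ is abelian or the radical is nontrivial, then $K=G$ and $X$ is a simple group. Otherwise Theorem 2 applies. For odd $q$ the enveloping group of $\hat M(q)$ has a subgroup of index 2, so $X\cong M(q)$. The converse was noted in the introduction for Paige loops and is clear for groups.
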